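\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\title{Recurrence and ergodicity of escaping exponential maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\newcommand\bP{\mathbb{P}}
\newcommand\cB{\mathcal{B}}
\newcommand\cF{\mathcal{F}}
\newcommand\eps{\varepsilon}
\newcommand\one{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\begin{abstract}
An exponential map is called escaping if its singular value tends to infinity under iteration. With respect to Lebesgue measure, $e^z$ is neither recurrent nor ergodic, while some escaping maps are both. We find the speeds of escape at which the two properties are lost. On the scale given by the superlogarithm, the critical size of the $n$th singular iterate is $\log n$ for recurrence and $e^{e^n}$ for ergodicity. In particular, no fast escaping exponential map is ergodic, and there are escaping maps which are ergodic but not recurrent. This answers two questions of Cui, Huang and Wang. The same method shows that an exponential map can have any finite number of ergodic components.
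\end{abstract}

\maketitle

\section{Introduction}

Misiurewicz (\cite{Mis}) proved in 1981 that the Julia set of $z\mapsto e^z$ is the whole plane, so a generic orbit is dense. Lebesgue measure sees something quite different. By a theorem of Rees (\cite{Rees}) and of Lyubich (\cite{Lyu}), almost every orbit accumulates on the orbit of $0$, at $\infty$, and nowhere else. Lyubich also showed, answering a question of Sullivan, that $e^z$ is not ergodic. Both results rely on the enormous speed at which $0$ runs off to infinity. In this paper we determine how much speed is needed.

We write exponential maps as $f(z)=e^z+\kappa$. A translation conjugates this map to $z\mapsto\lambda e^z$ with $\lambda=e^\kappa$. The only singular value is $\kappa$, and we put
$$\xi_n:=f^n(\kappa),\qquad P:=\{\xi_n:n\geq0\}.$$
The map is \emph{escaping} if $\xi_n\to\infty$. It is \emph{recurrent} if, for each measurable set, almost every point of the set returns to it infinitely often. A set $E$ is \emph{invariant} if $f^{-1}(E)=E$. An \emph{ergodic component} is an invariant set of positive measure which cannot be split into two invariant sets of positive measure, and $f$ is \emph{ergodic} if the plane is an ergodic component. All of this refers to Lebesgue measure $m$.

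Speeds are best compared using the superlogarithm $\ell:[0,\infty)\to[0,\infty)$, the increasing homeomorphism defined by
$$\ell(x)=x\quad(0\leq x\leq1),\qquad \ell(e^x)=\ell(x)+1\quad(x\geq0);$$
see \cite{CO}. We call $\ell(x)$ the \emph{level} of $x$. For real $c$ and large $t$, set
$$g_c(t):=\ell^{-1}\Bigl(\ell(t)-1+\frac{c}{\ell(t)}\Bigr).$$
Thus $g_0(t)=\log t$, and the other $g_c$ differ from it by a vanishing fraction of a level.

\begin{mainthm}
Let $f$ be an escaping exponential map.
\begin{enumerate}[\upshape(a)]
\item If $|\xi_n|=O(g_1(n))$, then $f$ is recurrent and ergodic, and almost every orbit is dense.
\item If $g_c(n)=O(|\xi_n|)$ for some $c>1$, then $f$ is not recurrent, and $\omega(z)=P\cup\{\infty\}$ for almost every $z$.
\end{enumerate}
For every real $c$ there are maps with $|\xi_n|\asymp g_c(n)$. They are recurrent if and only if $c\leq1$.
\end{mainthm}

In more familiar terms, $f$ is recurrent if $|\xi_n|\leq(\log n)^p$ for some $p$ and all large $n$. It is not recurrent if $|\xi_n|\geq\exp((\log n)^p)$ for some $p>0$ and all large $n$. No regularity of the singular orbit is assumed.

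Ergodicity can survive for three more levels, up to the speed $e^{e^n}$, whose level is $\ell(n)+2$.

\begin{thm}\label{thm:erg}
\begin{enumerate}[\upshape(a)]
\item If $\liminf_{n\to\infty}\bigl(\ell(|\xi_n|)-\ell(n)\bigr)>2$, then $f$ has no ergodic component. In particular, $f$ is not ergodic.
\item For every $\theta<2$ there is an exponential map which is ergodic, is not recurrent, and satisfies $\ell(|\xi_n|)\geq\ell(n)+\theta$ for all large $n$.
\end{enumerate}
\end{thm}

Part (a) applies as soon as $|\xi_n|\geq\exp(\exp(\exp n))$ for large $n$. It therefore covers every map whose singular value is fast escaping, for then $\ell(|\xi_n|)$ grows linearly in $n$. Intermediate behaviour also occurs, although there is only one singular value.

\begin{thm}\label{thm:q}
For every integer $q\geq1$ there is an escaping exponential map for which the plane is, up to a null set, the union of exactly $q$ ergodic components.
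\end{thm}

These results identify the optimal bounds on the speed. They do not classify all escaping maps. Singular orbits which keep crossing a threshold are not covered, and neither is the case of equality in Theorem~\ref{thm:erg}(a).

\bigskip

The theorem of Rees and Lyubich was extended by Urba\'nski and Zdunik (\cite{UZ}) to singular orbits escaping in a sector. Hemke (\cite{Hem1,Hem2}) extended it to orbits satisfying $\Re\xi_n\geq|\xi_n|^\delta$ for some $\delta>0$. Both conditions force $\xi_n$ to grow like a tower of exponentials, so these maps fall under part (b) of the Main Theorem and under Theorem~\ref{thm:erg}(a).

Cui and Wang (\cite{CW}) constructed the first ergodic escaping maps, as limits of post-singularly finite ones. They remarked that Lyubich's result plausibly persists for sufficiently fast escape. Non-ergodicity of escaping maps is also the subject of Question~5.12 in the survey of Bergweiler and Rempe (\cite{BeR}). Recently Cui, Huang and Wang (\cite{CHW}) gave an example of a recurrent escaping map. They also gave a non-recurrent example, whose singular orbit alternates long pauses with bursts of fast escape. They ask for the optimal escape speed for non-recurrence (\cite[Question~1]{CHW}), and whether an escaping map can be ergodic without being recurrent (\cite[Question~2]{CHW}). The Main Theorem and Theorem~\ref{thm:erg}(b) answer these questions.

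Our starting point is the work of Dobbs (\cite{Dobbs}) on a different problem, the density of hyperbolic parameters at Misiurewicz parameters. Dobbs weighs the depth at which an orbit lands in the left half-plane against the derivative accumulated along the singular orbit. Points far to the right are repeatedly split in half, one half going further right and the other far to the left, as was already observed in \cite{Rees,Lyu,McM}. He shows that this makes the landings deep enough to beat the derivative, which creates an attracting cycle. For an escaping map the derivative always wins in the end. The moment at which it does so decides where the orbit starts afresh, and we turn the same comparison into a random walk.

Random walks were used to detect metric attractors by Bruin, Keller, Nowicki and van Strien (\cite{BKNS}). The constant $c=1$, and the test functions which reveal it, come from Lamperti's recurrence criterion (\cite{Lam}).

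\section{Global definitions}\label{sec:glob}

From now on $f$ is escaping. Constants, whether written $C$ or implicit in $O(\cdot)$, may depend on $f$ and on parameters fixed at the start of a proof. All sets and functions are Borel. A set $E$ is \emph{forward-invariant} if $f(E)\subset E$, and \emph{periodic} if $E+2\pi i=E$. Invariant sets have both properties.

Put
$$x_n:=\Re\xi_n,\qquad T_n:=x_0+\dots+x_{n-1},\qquad y_*:=\min\bigl(0,\min_n x_n\bigr)-1,$$
with $T_0=0$. Then $|Df^n(\kappa)|=e^{T_n}$ and $|\xi_{n+1}-\kappa|=e^{x_n}$. Hence $x_n\to+\infty$ and
\begin{equation}\label{eq:growth}
x_{n+1}\leq e^{x_n}+|\kappa|.
\end{equation}
Each left half-plane contains only finitely many points of $P$. On a simply-connected domain disjoint from $P$, all inverse branches of all iterates are defined and univalent.

Besides the Koebe distortion theorem, we use two standard facts.
\begin{enumerate}[(F1)]
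\item The Julia set of $f$ is the plane (\cite{BaR,EL}). Consequently, if $U$ is a non-empty open set and $K\subset\C\setminus\{\kappa\}$ is compact, then $f^n(U)\supset K$ for all large $n$ (\cite[Lemma~2.2]{Baker}).
\item The set of points whose orbits tend to $\infty$ has measure zero (\cite{EL}; see also \cite{McM}).
\end{enumerate}

Let $R_y$ be the rectangle $\{y\leq\Re z\leq y+1,\ 0\leq\Im z\leq2\pi\}$. If $z$ is uniformly distributed in $R_y$, then $f(z)=\kappa+e^yw$, where $w$ has density
$$\psi(w):=\frac{1}{2\pi|w|^2}\ \text{ for }1\leq|w|\leq e,\qquad \psi(w):=0\ \text{ otherwise}.$$
Let $\nu$ be the density of $\Re w$. It is even, bounded and supported in $[-e,e]$. It has bounded variation, because $\psi$ has uniformly bounded variation along horizontal lines. For $s\geq0$, define a probability density by
$$p_s(t):=2e^{-s}\nu(e^{-s}t)\quad(t>0),\qquad p_s(t):=0\quad(t\leq0).$$
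It is supported in $[0,e^{s+1}]$. Its supremum and its total variation are $O(e^{-s})$.

Let $\cF$ be the set of $2\pi i$-periodic functions $u:\C\to[0,1]$. For $u\in\cF$, let $\bar u(y)$ be the mean of $u$ on the line $\Re z=y$, and let $\hat u(y)$ be its mean on $R_y$. Put
$$A^\pm u(s):=\int\bar u(\pm t)\,p_s(t)\,dt,\qquad Au:=\tfrac12(A^+u+A^-u).$$
These are continuous functions of $s$. One should think of $Au(s)$ as the mean of $u$ on an annulus of radius about $e^s$.

The following lemma will be used constantly, mostly without mention. Here $\log^j$ is the $j$th iterate of $\log$.

\begin{lem}\label{lem:level}
Fix $j\geq0$, $K\geq1$ and $\delta>0$. For large $x$:
\begin{enumerate}[\upshape(i)]
\item $(\log^jx)^{-\delta}=O(e^{-\ell(x)})$;
\item if $x^{1/K}\leq x'\leq x^K$, then $\ell(x')=\ell(x)+O(e^{-\ell(x)})$;
\item if $\ell(x')\leq\ell(x)-\delta$, then $x'\leq x^{1/K}$.
\end{enumerate}
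\end{lem}

\begin{proof}
We have $\log^jx=\ell^{-1}(\ell(x)-j)$, and $\ell^{-1}$ grows faster than any exponential. This gives (i). In (ii), $\log^2x'$ and $\log^2x$ differ by at most $\log K$. Since $\ell'(y)\leq1/y$ for $y\geq1$, their levels differ by $O(1/\log^2x)$, and (i) applies. Part (iii) follows from (ii).
\end{proof}

\section{Structure of the proof}

Everything rests on a comparison of the depth $t$ of a visit to the left half-plane with the logarithmic derivatives $T_n$.

\begin{lem}\label{lem:guide}
There is a constant $C$ with the following property. Let $n\geq1$ and suppose that $\eta:=e^{T_{n-1}-t}\leq1/C$. Then, for $z\in R_{-t}$,
$$|f^{j+1}(z)-\xi_j|<1\quad(0\leq j<n),\qquad |f^{n+1}(z)-\xi_n|\leq3e^{T_n-t}.$$
Moreover, for every $v\in\cF$,
$$\Bigl|\widehat{v\circ f^{n+1}}(-t)-\int v(\xi_n+e^{T_n-t}w)\,\psi(w)\,dm(w)\Bigr|\leq C\eta.$$
\end{lem}

\begin{proof}
Since $x_j\to+\infty$, we have $\sum_{j<n}e^{T_j}=O(e^{T_{n-1}})$. Suppose that $k\leq n$ and that $|f^j(\kappa+\zeta)-\xi_j|\leq2|\zeta|e^{T_j}$ for all $j<k$ and all $|\zeta|\leq3e^{-t}$. Then
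$$\frac{Df^k(\kappa+\zeta)}{Df^k(\kappa)}=\exp\sum_{j<k}\bigl(f^j(\kappa+\zeta)-\xi_j\bigr)=1+O(\eta).$$
For small $\eta$, integration gives the same inequality for $j=k$. By induction it holds for all $j\leq n$, and for $j<n$ its right-hand side is $O(\eta)$.

The map
$$G(w):=\frac{f^n(\kappa+e^{-t}w)-\xi_n}{e^{-t}Df^n(\kappa)}$$
therefore satisfies $G(0)=0$ and $DG=1+O(\eta)$ on $B(0,3)$. So it is injective there, and $|G(w)|\leq3$ for $|w|\leq e$. It pushes $\psi$ forward to a bounded density which equals $\psi+O(\eta)$ outside an $O(\eta)$-neighbourhood of the circles $|w|=1$ and $|w|=e$. Since $\psi$ is invariant under rotations, the lemma follows.
\end{proof}

Let a number $s$ stand for a cloud of points spread over an annulus of radius about $e^s$. Half of the cloud has positive real part $t$, of order $e^s$. One iterate later it is spread over annuli of radius $e^t$, so $s$ has gone up by one level.

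The other half lies at depth $t$ in the left half-plane. By Lemma~\ref{lem:guide}, it follows the singular orbit until the time $n$ with $T_{n-1}\leq t<T_n$. It then reappears on an annulus of radius $e^{T_n-t}$ about $\xi_n$. When the escape is slow, $n$ has about the level of $t$, and $T_n-t$ is typically comparable to $\log|\xi_n|$. If $|\xi_n|\approx\log n$, the new value of $s$ is thus about $\log\log t\approx\log s$, one level down. At the critical speed, the level of $s$ performs a simple random walk.

In Section~\ref{sec:walk} we define this walk for an arbitrary escaping map. We show that $Au$ is almost harmonic for it when $u$ is invariant. This spares us from following individual pieces of the plane through many iterates. Section~\ref{sec:small} uses density points to show that a forward-invariant periodic set of positive measure almost fills some large annuli. Section~\ref{sec:presc} supplies parameters with prescribed speeds.

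Ergodicity depends on whether the walk forgets its past. In Section~\ref{sec:fast} we show that, when the numbers $T_n$ are sparse, the present state determines the earlier ones. In Section~\ref{sec:finite} we make the walk forget, by letting $x_n$ stay almost constant for long periods. The Main Theorem is proved in Section~\ref{sec:main}, which can be read directly after Section~\ref{sec:presc}.

\section{A random walk on the half-line}\label{sec:walk}

Fix $n_0\geq1$ such that $T_{n_0}>0$ and $x_n\geq10$ for all $n\geq n_0$. The half-line $[0,\infty)$ is the union of $I_*:=[0,T_{n_0})$ and the \emph{blocks}
$$I_n:=[T_{n-1},T_n),\qquad n>n_0.$$
The block $I_n$ has length $x_{n-1}$. If $s$ is large and $I_n$ meets $[0,e^{s+1}]$, then, using \eqref{eq:growth} for the second bound,
\begin{equation}\label{eq:reach}
n+1\leq e^{s+1},\qquad T_n\leq\exp(e^{s+2}).
\end{equation}

One step of the walk, from $s\geq0$ to $s'\geq0$, is defined as follows. Draw $t$ with density $p_s$, and choose a \emph{right} or a \emph{left} step by tossing a fair coin.
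\begin{itemize}
\item In a right step, $s':=t$.
\item In a left step with $t\in I_*$, $s':=0$.
\item In a left step with $t\in I_n$, put $\sigma:=T_n-t$. If $e^\sigma\geq x_n/6$, the step is \emph{direct} and $s':=\sigma$. Otherwise it is \emph{delayed} and $s':=x_n+e^\sigma\tau$, where $\tau$ is drawn independently with density $\nu$.
\end{itemize}
A delayed step occurs when the annulus about $\xi_n$ lies wholly in the right half-plane. In that case $\sigma<\log x_n$ and $x_n/2\leq s'\leq2x_n$. Hence $s'\geq\sigma$ in both kinds of left step.

We write $\bP_s$ and $\E_s$ for probability and expectation. A superscript $+$ or $-$ means that we condition on a right or a left step. Errors will be measured by
$$\eps(s):=e^{-s}+\sum_{n>n_0}\frac1{x_{n-1}}\int_{I_n}p_s(t)\,dt.$$
Each block contributes $O(e^{-s})$ to this sum, and $\eps(s)\to0$ as $s\to\infty$ because $x_n\to\infty$. Note also that, with probability $1-O(e^{-s/2})$, we have $e^{s/2}\leq t\leq e^{s+1}$, and then
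\begin{equation}\label{eq:tlevel}
\ell(t)=\ell(s)+1+O(e^{-\ell(s)}).
\end{equation}

\begin{lem}\label{lem:blocks}
\begin{enumerate}[\upshape(i)]
\item Let $K\geq1$. If $g\geq0$ is at most $1$ on $I_*$ and has integral at most $K$ over each block, then $\int gp_s=O(K\eps(s))$. In particular,
$$\bP_s(t\in I_*\text{ or }\sigma\leq K)=O(K\eps(s)).$$
\item Suppose all blocks meeting $[0,e^{s+1}]$ have length at most $b$. Then replacing $p_s$ on each block by its mean changes it by $O(be^{-s})$ in $L^1$.
\item If $t$ is uniformly distributed on $I_n$, the outcome of a left step is within $(\log x_n)/x_{n-1}$, in total variation, of the uniform distribution on $[0,x_{n-1}]$.
\end{enumerate}
\end{lem}

\begin{proof}
On a block, $p_s$ differs from its mean by at most its oscillation. These oscillations sum to $O(e^{-s})$. This proves (i) and (ii). In (iii), $\sigma$ is uniformly distributed on $[0,x_{n-1}]$, and $s'=\sigma$ unless $\sigma<\log x_n$.
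\end{proof}

On a large annulus, a periodic function can be replaced by its vertical mean.

\begin{lem}\label{lem:avg}
Let $u\in\cF$, $\zeta\in\C$ and $\sigma\geq0$. The three numbers
$$\int u(\zeta+e^\sigma w)\psi(w)\,dm(w),\quad\int\bar u(\Re\zeta+e^\sigma\tau)\nu(\tau)\,d\tau,\quad\int\hat u(\Re\zeta+e^\sigma\tau)\nu(\tau)\,d\tau$$
differ from one another by $O(e^{-\sigma})$. They differ from $Au(\sigma)$ by $O((1+|\Re\zeta|)e^{-\sigma})$. In particular,
\begin{equation}\label{eq:right}
\widehat{u\circ f}(y)=Au(y)+O(e^{-y})\qquad(y\geq0).
\end{equation}
\end{lem}

\begin{proof}
Translating $\psi$ by $a\in\C$ changes it by $O(|a|)$ in $L^1$. So moving $\zeta$ by $a$ changes the first number by $O(|a|e^{-\sigma})$. Averaging the first number over $a\in[0,2\pi i]$ gives the second, and averaging it over $a\in R_0$ gives the third. Finally, $Au(\sigma)$ is the second number with $\Re\zeta$ replaced by $0$. For \eqref{eq:right}, take $\zeta=\kappa$.
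\end{proof}

We now compare the dynamics with the walk. Let $\cB\subset(-\infty,y_*]$, possibly empty. For $u,v\in\cF$, write $u\preceq_\cB v$ if
$$u(z)\leq v(f^j(z))$$
whenever $j\geq1$ and none of $z,f(z),\dots,f^{j-1}(z)$ has real part in $\cB$. Put
$$\beta_\cB(s):=\bP_s\bigl([-t,-t+1]\cap\cB\neq\emptyset\bigr).$$

\begin{prop}\label{prop:step}
There is a constant $C_0$, depending only on $f$, such that $u\preceq_\cB v$ implies
$$A^\pm u(s)\leq\E_s^\pm[Av(s')]+C_0\eps(s)+\beta_\cB(s)\qquad(s\geq0).$$
\end{prop}

\begin{proof}
In the definition of $A^\pm u(s)$ we may replace $\bar u$ by $\hat u$ at a cost $O(e^{-s})$, by the bound on the variation of $p_s$.

For $t>0$ we have $u\leq v\circ f$ on $R_t$. By \eqref{eq:right}, $\hat u(t)\leq Av(t)+O(e^{-t})$. Integrating against $p_s$ gives the estimate for $A^+$.

For $A^-$, discard those $t$ for which $[-t,-t+1]$ meets $\cB$, at a cost $\beta_\cB(s)$. Let $t\in I_n$ be one of the remaining values, and put $\eta:=e^{T_{n-1}-t}$. Assume that $\eta$ is small enough for Lemma~\ref{lem:guide}; otherwise the two estimates below are trivial. For $z\in R_{-t}$, the points $f(z),\dots,f^n(z)$ have real part greater than $y_*$. So $u\leq v\circ f^{n+1}$ on $R_{-t}$. If the step is direct, Lemmas~\ref{lem:guide} and~\ref{lem:avg} give
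$$\hat u(-t)\leq Av(\sigma)+O(\eta+x_ne^{-\sigma}).$$
If it is delayed, then $\Re f^{n+1}(z)\geq x_n-3e^\sigma>0$, so $u\leq(v\circ f)\circ f^{n+1}$ on $R_{-t}$. Apply the same two lemmas to $v\circ f$. Then use \eqref{eq:right}, noting that $x_n+e^\sigma\tau\geq\sigma$. We obtain
$$\hat u(-t)\leq\int Av(x_n+e^\sigma\tau)\,\nu(\tau)\,d\tau+O(\eta+e^{-\sigma}).$$

As functions of $t$, both $\eta$ and $e^{-\sigma}$ have integral at most $1$ over $I_n$. The integral of $x_ne^{-\sigma}$ over the part of $I_n$ giving direct steps is at most $6$. Lemma~\ref{lem:blocks}(i) completes the proof.
\end{proof}

If $u$ is the indicator function of a forward-invariant periodic set, then $u\preceq_\emptyset u$, so
\begin{equation}\label{eq:sub}
A^\pm u(s)\leq\E_s^\pm[Au(s')]+C_0\eps(s).
\end{equation}
If the set is invariant, the same applies to $1-u$, and
\begin{equation}\label{eq:harm}
\bigl|A^\pm u(s)-\E_s^\pm[Au(s')]\bigr|\leq C_0\eps(s).
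\end{equation}

The next lemma is our tool for constructing invariant sets.

\begin{lem}\label{lem:barrier}
Let $\cB\subset(-\infty,y_*]$ and $\Phi:[0,\infty)\to[0,1]$. Suppose that
$$\E_s[\Phi(s')]+C_0\eps(s)+\beta_\cB(s)\leq\Phi(s)$$
whenever $\Phi(s)<1$. Let $E$ be the set of $z$ such that $\Re f^j(z)\notin\cB$ for all $j\geq0$. Then $A\one_E\geq1-\Phi$.
\end{lem}

\begin{proof}
Let $u_N$ be the indicator function of the set of $z$ with $\Re f^j(z)\in\cB$ for some $0\leq j<N$. Then $u_0=0$ and $u_N\preceq_\cB u_{N-1}$. Proposition~\ref{prop:step} and induction give $Au_N\leq\Phi$. Let $N\to\infty$.
\end{proof}

\section{From small scales to large annuli}\label{sec:small}

Call $z$ \emph{radial} if there are times $n_i\to\infty$ at which $\Re f^{n_i}(z)$ is bounded and $\dist(f^{n_i}(z),P)$ is bounded away from $0$. The first three lemmas of this section are of a standard kind. The dichotomy in Lemma~\ref{lem:dich} is essentially a case of a theorem of Bock (\cite{Bock}).

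\begin{lem}\label{lem:radial}
A forward-invariant set with a radial Lebesgue density point has full measure.
\end{lem}

\begin{proof}
Let $z$ be such a point of the set $E$, with $\dist(f^{n_i}(z),P)\geq2r>0$. The discs $B(f^{n_i}(z),r)$ pull back to neighbourhoods of $z$ with bounded distortion. These neighbourhoods shrink to $z$. Otherwise infinitely many iterates would map a fixed disc into a vertical strip, contrary to (F1). So the density of $E$ in $B(f^{n_i}(z),r)$ tends to $1$.

Modulo $2\pi i$, a subsequence of these discs converges. Hence $E+2\pi i\Z$ has full measure in some disc. Its image under $f$ lies in $E$, so $E$ has full measure in a non-empty open set. Now apply (F1).
\end{proof}

\begin{lem}\label{lem:left}
For almost every $z$, $\liminf_{n\to\infty}\Re f^n(z)=-\infty$.
\end{lem}

\begin{proof}
Let $Z$ be the set of points whose whole orbit lies in $\{\Re z\geq-M\}$. It is forward-invariant and does not have full measure. By (F2) and Lemma~\ref{lem:radial}, it is enough to show that every $z\in Z$ whose orbit does not tend to $\infty$ is radial.

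This is clear if the orbit has a finite accumulation point outside $P$. Otherwise, let $k$ be minimal with $\xi_k\in\omega(z)$. Since $|f^n(z)-\kappa|\geq e^{-M}$ for $n\geq1$, we have $k\geq1$. Choose $n_i\to\infty$ with $f^{n_i+1}(z)\to\xi_k$. Then $\Re f^{n_i}(z)\to x_{k-1}$. A finite limit point of $f^{n_i}(z)$ would be a preimage of $\xi_k$ in $P$. It would therefore equal $\xi_{k-1}$, which is excluded. So $f^{n_i}(z)$ tends to $\infty$ within a vertical strip, and $z$ is radial.
\end{proof}

\begin{lem}\label{lem:dich}
If the radial points have positive measure, then every forward-invariant set is null or of full measure. In that case $f$ is recurrent and ergodic, and almost every orbit is dense. Otherwise, $\omega(z)=P\cup\{\infty\}$ for almost every $z$, and $f$ is not recurrent.
\end{lem}

\begin{proof}
The set of radial points is forward-invariant. If it has positive measure, then by Lemma~\ref{lem:radial} it has full measure. By the same lemma, so does every forward-invariant set of positive measure. Let $U$ have positive measure. The points whose orbits avoid $U$ form a forward-invariant set disjoint from $U$, and this set must be null. Thus almost every orbit visits $U$ infinitely often.

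In the other case, almost no orbit has a finite accumulation point outside $P$. So a closed disc disjoint from $P$ is visited only finitely often by almost every orbit. By Lemma~\ref{lem:left}, almost every orbit accumulates at $\infty$ and at $\kappa$, hence on all of $P$.
\end{proof}

\begin{prop}\label{prop:dens}
Let $u$ be the indicator function of a forward-invariant periodic set of positive measure. Then $\limsup_{s\to\infty}Au(s)=1$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:left}, the set has a density point $z$ with $t_i:=-\Re f^{n_i}(z)\to\infty$ for some $n_i\to\infty$. Fix $K\geq3$. For large $i$, the rectangles
$$\{\zeta:-Kt_i\leq\Re\zeta\leq-t_i/K,\ |\Im(\zeta-f^{n_i}(z))|\leq t_i\}$$
have bounded hyperbolic diameter in the half-plane $\{\Re\zeta<y_*\}$, which is disjoint from $P$. They pull back to neighbourhoods of $z$ with bounded distortion. By (F1), these neighbourhoods shrink to $z$. So the mean of $u$ on the rectangles tends to $1$, and periodicity gives
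$$\int_{t_i/K}^{Kt_i}(1-\bar u(-t))\,dt=o(t_i).$$
With $s_i:=\log t_i$, it follows that $1-A^-u(s_i)\leq C/K+o(1)$. As $K$ is arbitrary, $A^-u(s_i)\to1$.

By \eqref{eq:sub}, $\E^-_{s_i}[Au(s')]\to1$. By Lemma~\ref{lem:blocks}(i), $s'$ tends to infinity in probability. The proposition follows.
\end{proof}

\section{Prescribing the singular orbit}\label{sec:presc}

Escaping parameters are classified in \cite{FRS}, and a statement close to the next lemma is \cite[Theorem~3]{CHW}. We give a short direct proof of the version we need.

\begin{lem}\label{lem:real}
Let $a_n\to\infty$, and suppose that $a_n\leq a_{n+1}\leq e^{a_n}/100$ for all large $n$. Then there is an escaping exponential map with $|x_n-a_n|\leq1$ for all large $n$. For this map, $|\xi_{n+1}|\asymp e^{a_n}$.
\end{lem}

\begin{proof}
Replace an initial segment of the sequence by a constant, so that the inequalities hold for all $n$ and $a_0\geq100$. Let $b_0:=\pi/2$. For $n\geq1$, choose $b_n\in\pi/2+2\pi\Z$ with $|b_n-e^{a_{n-1}}|\leq\pi$. Put $c_n:=a_n+ib_n$.

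Consider the sequences $(z_n)_{n\geq0}$ with $|z_n-c_n|\leq1$ for all $n$. They form a complete metric space under the supremum distance. For such a sequence, define $w_n$ by
$$z_{n+1}-z_0=ie^{a_n}(1+w_n).$$
Then $|w_n|\leq(a_{n+1}+7)e^{-a_n}\leq1/50$. Using the principal logarithm, the map $(z_n)\mapsto(c_n+\log(1+w_n))$ sends the space into itself. Its Lipschitz constant is at most $4e^{-a_0}$. Its fixed point satisfies $e^{z_n}=z_{n+1}-z_0$ for all $n$, so we can take $\kappa:=z_0$.
\end{proof}

\section{Fast maps are never ergodic}\label{sec:fast}

In this section we prove Theorem~\ref{thm:erg}(a). A step from $s$ ends at distance about $e^s$ from $0$, from some $T_n$ or from some $x_n$. If these reference points are sparse, then $s$ can be read off from the distance to the nearest of them.

All states in this section are large. Put
$$h(s):=(\log s)^{1/3},\qquad K(s):=\exp\bigl((\log s)^{1/4}\bigr),$$
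and define the set of reference points
$$\Sigma:=\{0\}\cup\{T_n:n\geq n_0\}\cup\{x_n:n>n_0,\ x_n\geq\exp\sqrt{T_n}\}.$$
Let $d(v):=\dist(v,\Sigma)$. Write $s\to v$ if
$$e^{s-h(s)}\leq d(v)\leq e^{s+h(s)}\qquad\text{and}\qquad d(v)\geq12h(v).$$
Since $0\in\Sigma$, this implies $v\geq e^{s/2}$.

\begin{lem}\label{lem:trace}
Under the hypothesis of Theorem~\ref{thm:erg}\textup{(a)}, $\eps(s)=O(K(s)e^{-s})$. With probability $1-O(e^{-h(s)/2})$, a step from $s$ satisfies either $s\to s'$ or $s\to\sigma\to s'$.
\end{lem}

\begin{proof}
We first count reference points. There is a $\delta>0$ such that $\ell(x_n)\geq\ell(n)+1+2\delta$ for all large $n$. If such an $n$ has $x_n\leq e^{2s}$, then $\ell(\log n)\leq\ell(\log s)-\delta$. By Lemma~\ref{lem:level}(iii), $\log n\leq(\log s)^{1/5}$. So an interval of length $4e^{s+1}$ contains $o(K(s))$ of the points $T_n$. In particular, at most $K(s)$ blocks meet $[0,e^{s+1}]$, which gives the bound on $\eps(s)$.

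If $n_0<n<n'$ and $x_{n'}\geq\exp\sqrt{T_{n'}}$, then $x_{n'}\geq\exp\sqrt{x_n}$. So the levels of successive points of the third kind in $\Sigma$ eventually increase by at least $1/2$. Hence only $O(\ell(s))$ of them lie below $2\exp(e^{s+2})$.

We claim that if $a\in\Sigma$ and $a\leq\exp(e^{s+2})$, then
\begin{equation}\label{eq:bad}
\{v\geq0:|v-a|\leq e^{s+1},\ s\not\to v\}\ \text{ has length at most }\ 2K(s)e^{s-h(s)}.
\end{equation}
Indeed, every $v\geq0$ with $|v-a|\leq e^{s+1}$ satisfies $d(v)\leq e^{s+1}$ and $\log v=O(e^s)$. The latter gives $12h(v)\leq e^{s-h(s)}$. So $s\to v$ fails only if $d(v)<e^{s-h(s)}$. By the counts above, at most $K(s)$ points of $\Sigma$ lie within $2e^{s+1}$ of $a$. The claim follows.

For a right step, apply \eqref{eq:bad} with $a=0$. For a left step, apply it with $a=T_n$ for each of the at most $K(s)$ relevant blocks, as \eqref{eq:reach} permits. Thus $s\to t$ and $s\to\sigma$ hold, except with probability $O(K(s)^2e^{-h(s)})=O(e^{-h(s)/2})$.

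Finally, suppose that $s\to\sigma$ and the step is delayed. Then $\sigma\geq e^{s-h(s)}$, so $T_n=\sigma+t\leq\sigma^2$. It follows that $x_n>e^\sigma\geq\exp\sqrt{T_n}$, that is, $x_n\in\Sigma$. By \eqref{eq:growth},
$$x_n\leq e^{T_n}+|\kappa|\leq\exp(e^{\sigma+2}).$$
So \eqref{eq:bad} applies with $(\sigma,x_n)$ in place of $(s,a)$. Given $t$, the point $s'$ has density $O(e^{-\sigma})$ on $[x_n-e^{\sigma+1},x_n+e^{\sigma+1}]$. Hence $\sigma\to s'$ fails with conditional probability $O(K(\sigma)e^{-h(\sigma)})=O(e^{-h(s)/2})$.
\end{proof}

Let $\Gamma(w)$ consist of $w$ and the endpoints of all finite chains $w\to s_1\to\dots\to s_k$. Put
$$\Gamma^*(w):=\bigcup_{s\in\Gamma(w)}[s-2h(s),s+2h(s)].$$
Both sets are $\sigma$-compact, because the relation $\to$ is closed. Write $s\sim\tilde s$ if $|s-\tilde s|\leq2h(s)+2h(\tilde s)$.

\begin{lem}\label{lem:disj}
Let $S$ be large. If $w,\tilde w\in[S,S^3]$ and $w\not\sim\tilde w$, then $\Gamma^*(w)$ and $\Gamma^*(\tilde w)$ are disjoint.
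\end{lem}

\begin{proof}
Suppose that $s\to v$, $\tilde s\to\tilde v$ and $v\sim\tilde v$. Then $h(\tilde v)\leq2h(v)$, so $|v-\tilde v|\leq6h(v)\leq d(v)/2$. Therefore $\log d(v)$ and $\log d(\tilde v)$ differ by less than $1$. This gives $|s-\tilde s|\leq h(s)+h(\tilde s)+1$, so $s\sim\tilde s$.

If the two sets meet, there are chains from $w$ and $\tilde w$ whose endpoints are related by $\sim$. Go back along both chains until one of them is exhausted. Since $w\not\sim\tilde w$, we find a point of $[S,S^3]$ related by $\sim$ to a point of $[e^{S/2},\infty)$. This is impossible for large $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:erg}\textup{(a)}]
For large $w$, put $\cB_w:=\{y\leq y_*:\log|y|\notin\Gamma^*(w)\}$. Let $E_w$ be the set of $z$ such that $\Re f^j(z)\in\cB_w$ for only finitely many $j$. It is invariant.

Let $\Phi:=1/h$ on $\Gamma(w)$ and $\Phi:=1$ elsewhere. For $s\in\Gamma(w)$, we have
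$$\beta_{\cB_w}(s)\leq\bP_s\bigl(t<e^{s-h(s)}\bigr)=O(e^{-h(s)}).$$
By Lemma~\ref{lem:trace},
$$\E_s[\Phi(s')]+C_0\eps(s)+\beta_{\cB_w}(s)\leq\frac1{h(e^{s/2})}+O(e^{-h(s)/2})\leq\frac1{h(s)}.$$
Lemma~\ref{lem:barrier} now gives $A\one_{E_w}(w)\geq1-1/h(w)>1/2$. If $w,\tilde w$ are as in Lemma~\ref{lem:disj}, then $\cB_w\cup\cB_{\tilde w}=(-\infty,y_*]$. By Lemma~\ref{lem:left}, $E_w\cap E_{\tilde w}$ is null.

Let $E$ be any invariant set of positive measure, and let $u:=\one_E$. By Proposition~\ref{prop:dens} and \eqref{eq:sub}, there are arbitrarily large $s$ with $\E^+_s[Au(s')]\geq9/10$. For such $s$, the set $\{t\leq e^{s+1}:Au(t)>1/2\}$ has length at least $e^s/C$. With $S:=e^{s/2}$, it contains two points $w\not\sim\tilde w$ of $[S,S^3]$. Since $Au(w)+A\one_{E_w}(w)>1$, the set $E\cap E_w$ has positive measure. The same holds for $E\cap E_{\tilde w}$. Hence $E$ is not an ergodic component.
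\end{proof}

\section{Maps with finitely many ergodic components}\label{sec:finite}

We call a long run of blocks of almost equal length $Y$ a \emph{plateau}. Suppose $t$ is spread over many blocks of a plateau. By Lemma~\ref{lem:blocks}, the outcome of a left step is then almost uniform on $[0,Y]$, whatever the starting point was.

A fast singular orbit can only afford short plateaux, which the walk could easily miss. In the first construction, each plateau is preceded by a single long block which steers the walk onto it.

\begin{proof}[Proof of Theorem~\ref{thm:erg}\textup{(b)}]
Fix $0<\delta<1/100$ with $2-5\delta\geq\theta$. For large $j$, put $\mu_j:=(2-\delta)j$ and
$$G_j:=\ell^{-1}(\mu_j),\quad\Delta_j:=\ell^{-1}(\mu_j-1+3\delta),\quad Y_j:=e^{G_j-\Delta_j},\quad N_j:=\lceil e^{2\Delta_j}\rceil.$$
Then $Y_j$ has level $\mu_j+1+o(1)$, and $N_j$ has level $\mu_j+3\delta+o(1)$. Let $(a_n)$ be the sequence in which, for each large $j$ in turn, $G_j$ appears once and then $Y_j$ appears $N_j$ times. Lemma~\ref{lem:real} applies and provides a map $f$.

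The terms equal to $Y_j$ or $G_{j+1}$ have index at most $2N_j$. So $\ell(a_n)\geq\ell(n)+1-4\delta$, and $\ell(|\xi_n|)\geq\ell(n)+2-5\delta$, for large $n$. By part (b) of the Main Theorem, $f$ is not recurrent. It remains to prove ergodicity.

Let $J_j$ be the block of length $G_j+O(1)$. Its left endpoint has level $\mu_{j-1}+1+o(1)=\mu_j-1+\delta+o(1)$, so its right endpoint is $G_j+o(\Delta_j)$. It is followed by the $j$th plateau, which consists of $N_j$ blocks of length $Y_j+O(1)$. The right endpoints of these blocks all have level $\mu_j+1+o(1)$.

Comparing the levels of $N_j$ and $Y_j$ shows that at most $e^{s/4}$ blocks meet $[0,e^{s+1}]$. Hence $\eps(s)=O(e^{-3s/4})$. Call a step \emph{typical} if $t\geq e^{s/2}$ and, for a left step, $\sigma\geq e^{s/2}$. By Lemma~\ref{lem:blocks}(i), this has probability $1-O(e^{-s/4})$. In a typical left step $\sigma\leq T_n\leq\sigma+e\sigma^2$, so the level of $s'$ is within $o(1)$ of that of $T_n$ or that of $x_n$. By \eqref{eq:growth} and \eqref{eq:reach}, every typical step satisfies
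\begin{equation}\label{eq:jump}
\ell(s)+\tfrac12\leq\ell(s')\leq\ell(s)+4.
\end{equation}

Let $u$ be the indicator function of an invariant set of positive measure. We shall prove that
\begin{equation}\label{eq:alpha}
\frac1{Y_j}\int_0^{Y_j}Au(s)\,ds\longrightarrow1\qquad(j\to\infty).
\end{equation}
This cannot hold for both $u$ and $1-u$, so $f$ is ergodic.

For $L\in\frac12\Z$ large, let $M(L):=\sup\{Au(s):L\leq\ell(s)\leq L+5\}$. By \eqref{eq:sub} and \eqref{eq:jump},
$$M(L)\leq M(L+\tfrac12)+O(e^{-L}).$$
With Proposition~\ref{prop:dens}, this yields $M(L)\to1$. So for each large $j$ there is a state $s$, with level in $[\mu_j-21,\mu_j-15]$, at which $Au(s)=1-o(1)$. Here and below, $o(1)$ refers to $j\to\infty$.

At such a state, both $A^+u$ and $A^-u$ are $1-o(1)$. By \eqref{eq:sub}, we can therefore take a typical step, right or left as we choose, to another state where $Au=1-o(1)$. We do this a bounded number of times, as follows. Levels are given up to $o(1)$.

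\begin{enumerate}
\item A left step leads to level $\mu_i$ or $\mu_i+1$, for some $i$ with $j-12\leq i\leq j-2$. After a right step, if necessary, we are at level $\mu_i+1$.
\item From level $\mu_i+1$, the point $t$ has level $\mu_{i+1}+\delta$. So it lies in the first block of plateau $i+1$, and a left step leads to level $\mu_{i+1}+1$. Repeating this, we reach level $\mu_{j-2}+1$.
\item Take a right step and then a left step. In the left step, $t$ has level $\mu_{j-2}+3=\mu_j-1+2\delta$. Thus $t\in J_j$ and $t=o(\Delta_j)$, so $\sigma=G_j+o(\Delta_j)$. Since $x_n=Y_j+O(1)\leq e^\sigma$, the step is direct.
\end{enumerate}

We have found a state $s=G_j+o(\Delta_j)$ with $A^-u(s)=1-o(1)$. For this state,
$$e^s=Y_je^{(1+o(1))\Delta_j},$$
which is much larger than $Y_j$ and much smaller than $N_jY_j$. So $[0,e^{s+1}]$ ends well inside the $j$th plateau, and all blocks meeting it have length $o(e^s)$. Moreover, $t$ lies in this plateau with probability $1-o(1)$. By Lemma~\ref{lem:blocks}(ii) and (iii), the outcome of a left step is within $o(1)$ of the uniform distribution on $[0,Y_j]$. Now \eqref{eq:sub} gives \eqref{eq:alpha}.
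\end{proof}

In the second construction there are $q$ plateaux for each level. The walk forgets everything except the fractional part of its level, rounded to a multiple of $1/q$.

\begin{proof}[Proof of Theorem~\ref{thm:q}]
The case $q=1$ has just been treated, so let $q\geq2$. Put $X_i:=\ell^{-1}(i/q)$. For large $n$, set
$$a_n:=X_i\qquad\text{if}\quad-\frac1{2q}\leq\ell(n)-1-\frac iq<\frac1{2q}.$$
Since $q\geq2$, we have $\log X_{i+1}\leq\sqrt{X_i}$ for large $i$. So Lemma~\ref{lem:real} provides a map $f$.

For large $n$ we have $a_n\leq n^{1/3}$ and $n\leq T_n\leq n^2$. Hence all blocks meeting $[0,e^{s+1}]$ have length at most $e^{s/2}$. If $I_n$ meets $[e^{s/2},e^{s+1}]$, then $\ell(n-1)=\ell(s)+1+o(1)$. So $I_n$ has length $X_i+O(1)$, where
\begin{equation}\label{eq:which}
\bigl|i/q-\ell(s)\bigr|\leq\frac1{2q}+o(1).
\end{equation}
It follows that $\eps(s)=O(e^{-\ell(s)})$. By Lemma~\ref{lem:blocks}, the outcome of a left step from $s$ is within $O(e^{-\ell(s)})$ of a mixture of the uniform distributions on the intervals $[0,X_i]$, with $i$ satisfying \eqref{eq:which}.

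For large $i$, put $\eta_i:=e^{-i/q}$ and
$$Z_i:=\Bigl\{s:\bigl|\ell(s)-i/q\bigr|\leq\frac1{4q}-\frac1i\Bigr\}.$$
Let $s\in Z_i$. By \eqref{eq:tlevel}, a right step lands in $Z_{i+q}$ with probability $1-O(\eta_i)$. The outcome of a left step is within $O(\eta_i)$ of the uniform distribution on $[0,X_i]$. This distribution gives mass $1-O(\eta_i)$ to $[\sqrt{X_i},X_i]$, which is contained in $Z_i$.

We first bound the number of components. Let $u$ be the indicator function of an invariant set $E$, and let $\alpha_i$ be the mean of $Au$ on $[0,X_i]$. For $s\in Z_i$, \eqref{eq:harm} gives
\begin{equation}\label{eq:zone}
Au(s)=\tfrac12\alpha_i+\tfrac12\E_s^+[Au(s')]+O(\eta_i).
\end{equation}
So the oscillation $o_i$ of $Au$ on $Z_i$ satisfies $o_i\leq\frac12o_{i+q}+O(\eta_i)$. Iterating, we get $o_i=O(\eta_i)$, and hence $Au=\alpha_i+O(\eta_i)$ on $Z_i$. Substituting this into \eqref{eq:zone} gives $\alpha_{i+q}=\alpha_i+O(\eta_i)$.

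Consequently $\alpha_i$ converges along each residue class $j$ modulo $q$, to a limit $\alpha^{(j)}(E)$. This limit is finitely additive in $E$ and is at most $1$. If $m(E)>0$, then $\limsup A^-u=1$ by Proposition~\ref{prop:dens}. By \eqref{eq:sub} and our description of left steps, $\limsup\alpha_i=1$. So $\alpha^{(j)}(E)=1$ for some $j$. It follows that there cannot be $q+1$ disjoint invariant sets of positive measure.

We now construct $q$ of them. For each residue $j$, put
$$\cB_j:=\Bigl\{y\leq y_*:\dist\bigl(\ell(|y|),\,j/q+\Z\bigr)>\frac1{3q}\Bigr\}.$$
Let $E_j$ be the invariant set of points $z$ such that $\Re f^n(z)\in\cB_j$ only finitely often. Any two of the sets $\cB_j$ cover $(-\infty,y_*]$. By Lemma~\ref{lem:left}, the $E_j$ are pairwise disjoint up to null sets.

Take $i_1$ large. Let $\Phi:=i_1/i$ on $Z_i$ for $i\geq i_1$ with $i\equiv j \pmod q$, and let $\Phi:=1$ elsewhere. For $s$ in such a $Z_i$, \eqref{eq:tlevel} gives $\beta_{\cB_j}(s)=O(\eta_i)$. Hence
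$$\E_s[\Phi(s')]+C_0\eps(s)+\beta_{\cB_j}(s)\leq\frac{i_1}{2i}+\frac{i_1}{2(i+q)}+O(\eta_i)\leq\frac{i_1}i.$$
By Lemma~\ref{lem:barrier}, $m(E_j)>0$. In view of the upper bound, each $E_j$ is an ergodic component and their union has full measure.
\end{proof}

\section{Proof of Main Theorem}\label{sec:main}

Throughout this section $s$ is large and $L:=\ell(s)$. We apply the maximum principle with suitable functions of the level. The errors $O(e^{-L})$ will be negligible, because the gains are powers of $1/L$.

\begin{prop}\label{prop:rec}
If $|\xi_n|=O(g_1(n))$, then almost every point is radial.
\end{prop}

\begin{proof}
For $n>n_0$, put $b_n:=\max(x_{n-1},2x_n)$. A left step with $t\in I_n$ has $s'\leq b_n$. By \eqref{eq:growth} and Lemma~\ref{lem:level}(i), there is a constant $C_1$ such that
\begin{equation}\label{eq:comp}
\frac{2C_0}{x_{n-1}}\leq\frac{C}{\log b_n}\leq C_1e^{-\ell(b_n)}.
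\end{equation}
If $I_n$ meets $[0,e^{s+1}]$, then \eqref{eq:reach} and the hypothesis give $b_n\leq2\log\bigl(Cg_1(e^{s+1})\bigr)$. Therefore
\begin{equation}\label{eq:gamma}
\ell(b_n)\leq\gamma+O(e^{-L}),\qquad\text{where }\gamma:=L-1+\frac1{L+1}=\frac{L^2}{L+1}.
\end{equation}

For $0<\delta\leq1$, let
$$F(x):=\frac12-\frac1x+\delta\log x.$$
Choose $L_0\geq4$, independent of $\delta$, such that $F(x)+C_1e^{-x}$ is increasing for $x\geq L_0$. Put $\Phi(s):=F(\max(\ell(s),L_0))$, so that $\Phi\geq1/4$. We claim that there is an $s_1$, independent of $\delta$, such that
\begin{equation}\label{eq:super}
\E_s[\Phi(s')]+C_0\eps(s)<\Phi(s)\qquad(s\geq s_1).
\end{equation}

In a right step, $\Phi(s')\leq F(L+1)+O(e^{-L})$. For left steps, note that $\eps(s)$ need not be small in terms of $L$ when the escape is very slow. However, a short block also sends the walk a long way down, and this pays for its share of the error. Indeed, if $t\in I_n$ and $\ell(b_n)\geq L_0$, then \eqref{eq:comp} and \eqref{eq:gamma} give
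$$\Phi(s')+\frac{2C_0}{x_{n-1}}\leq F(\ell(b_n))+C_1e^{-\ell(b_n)}\leq F(\gamma)+O(e^{-L}).$$
The remaining values of $t$ lie in $I_*$ or in finitely many blocks. They have probability $O(e^{-s})$, and for them $\Phi(s')=F(L_0)$. Altogether,
$$\E_s[\Phi(s')]+C_0\eps(s)\leq\tfrac12F(L+1)+\tfrac12F(\gamma)+O(e^{-L}).$$
Since $(L+1)\gamma=L^2$, a direct computation gives
$$\tfrac12F(L+1)+\tfrac12F(\gamma)=F(L)-\frac1{2L^2(L+1)}.$$
This proves \eqref{eq:super}.

For $r>0$, let $U$ be the strip $\{|\Re z|\leq e^{s_1+1}\}$ with the $r$-neighbourhood of $P+2\pi i\Z$ removed. Let $E$ be the set of points whose orbits never meet $U$, and put $u:=\one_E$. The set $E$ is forward-invariant and periodic. Only finitely many points of $P$ lie near the strip, and $u=0$ on $U$. So we can choose $r$ small enough that $Au\leq1/4$ on $[0,s_1]$.

The function $Au-\Phi$ is continuous and tends to $-\infty$, so it attains its maximum $M$ at some point $s$. Suppose that $M>0$. Then $s>s_1$, and \eqref{eq:sub} and \eqref{eq:super} give
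$$Au(s)\leq M+\E_s[\Phi(s')]+C_0\eps(s)<M+\Phi(s),$$
a contradiction. Thus $Au\leq\Phi$. Letting $\delta\to0$, we obtain $Au\leq1/2$ everywhere.

By Proposition~\ref{prop:dens}, $E$ is null, and so are all its preimages. Hence almost every orbit visits $U$ infinitely often, and almost every point is radial.
\end{proof}

\begin{prop}\label{prop:trans}
If $g_c(n)=O(|\xi_n|)$ for some $c>1$, then there is a forward-invariant set which is neither null nor of full measure.
\end{prop}

\begin{proof}
Fix $c'\in(1,c)$ and $p\in(0,c'-1)$. Define $X=X(s)$ by
$$\ell(X)=L-1+\frac{c'}{L},$$
so that $\log s\leq X\leq s$. For $n\geq e^{s/2}$, the hypothesis gives
$$\ell(x_n)\geq L-1+\frac c{L+1}-O(e^{-L})\geq\ell(X).$$
So only $O(e^{s/2})$ blocks are shorter than $X$, and each of them contributes $O(e^{-s})$ to $\eps(s)$. The other blocks contribute at most $1/X$ in total. Hence $\eps(s)=O(1/X)=O(e^{-L})$. By Lemma~\ref{lem:blocks}(i),
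$$\bP_s^-\bigl(s'\leq\sqrt X\bigr)=O(X^{-1/2})=O(e^{-L}).$$
Except with probability $O(e^{-L})$, a left step therefore leads to level at least $L-1+c'/L-O(e^{-L})$. Right steps are described by \eqref{eq:tlevel}.

Let $\cB:=[y_*-1,y_*]$, so that $\beta_\cB(s)=O(e^{-s})$. For $L_0\geq1$, put $\Phi(s):=(L_0/\ell(s))^p$ if $\ell(s)\geq L_0$, and $\Phi(s):=1$ otherwise. Then
\begin{align*}
\E_s[\Phi(s')]+C_0\eps(s)+\beta_\cB(s)
&\leq L_0^p\Bigl(\tfrac12(L+1)^{-p}+\tfrac12\bigl(L-1+c'/L\bigr)^{-p}+O(e^{-L})\Bigr)\\
&=\Bigl(\frac{L_0}L\Bigr)^p\Bigl(1-\frac{p(c'-1-p)}{2L^2}+O(L^{-3})\Bigr),
\end{align*}
with constants independent of $L_0$. If $L_0$ is large, this is at most $\Phi(s)$ for all $L\geq L_0$.

By Lemma~\ref{lem:barrier}, the points whose orbits never meet the strip $\{\Re z\in\cB\}$ form a set of positive measure. This set is forward-invariant and is disjoint from the strip.
\end{proof}

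Parts (a) and (b) of the Main Theorem follow from Propositions~\ref{prop:rec} and~\ref{prop:trans}, together with Lemma~\ref{lem:dich}.

For the last assertion, let $c$ be real and put $a_n:=\log g_c(n+1)$ for large $n$. This sequence is eventually increasing, tends to infinity, and satisfies $\ell(a_{n+1})-\ell(a_n)\to0$. So Lemma~\ref{lem:real} provides a map with $|\xi_n|\asymp g_c(n)$. Any such map satisfies the hypothesis of (a) if $c\leq1$, and that of (b) if $c>1$. \qed

\end{document}
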